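\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Optimal self-orthogonal binary linear codes of dimension nine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Kurz has recently found the shortest length of a binary self-orthogonal code of dimension eight for every minimum distance $d$. We solve the same problem in dimension nine for all $d\ge 166$. Among the even $d\ge 128$ nine values stay open, each with a gap of one. The lower bounds come from treating codes as positive definite integer functions. They also give the shortest length of an unrestricted nine-dimensional binary code for all $d\ge 144$ that are divisible by four, except $d=164$.
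\end{abstract}

\section{Introduction}
A binary linear code is self-orthogonal (SO) if any two codewords, equal or not, have scalar product zero. Let $n_2(k,d)$ be the shortest length of a binary linear code of dimension $k$ and minimum distance at least $d$, and let $\tilde n_2(k,d)$ be the same quantity for SO codes. Shi, Li, Helleseth, and Kim \cite{SLHK} showed that a variant of the Griesmer bound gives $\tilde n_2(k,d)$ for large $d$. After the dimensions $k\le 7$ had been settled, Kurz \cite{Kurz} determined $\tilde n_2(8,d)$ for all $d$. For $k=9$ he obtained values and bounds in the range $d\le 64$. Lim, An, and Kim \cite{LAK} tabulate bounds for $9\le k\le 15$ up to length $256$. For unrestricted codes of dimension nine see \cite{BGV,DGS,TF}.

Here we carry the theorem of Kurz over to dimension nine and lengths from $256$ on, i.e.\ to $d\ge128$. Theorem~\ref{thm_main} gives $\tilde n_2(9,d)$ for all $d\ge166$, and for all even $d\ge128$ apart from nine values where two candidates remain. We do not obtain the whole function $\tilde n_2(9,\cdot)$, as the open cases with $d<128$ are not treated. Combining earlier results already settles $d\in\{128,136,152\}$, $192\le d\le256$, $306\le d\le320$, and $d\ge338$, so our work concerns the gaps in between. The proofs need no new computations, but they use earlier classifications that were partly obtained by computer.

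The Fourier description used below is a form of the dual transform of a code \cite{DS}. Restricting weights by means of Reed--Muller codes is an established method, see \cite{DGS,Simonis,TF}. The splitting result in Lemma~\ref{lem_split} is related to Helleseth's classifications of Griesmer codes \cite{Hel81,Hel84}.

Section~\ref{sec_prelim} collects the quoted results and our tools. Section~\ref{sec_small} treats minimum distances up to $256$. Section~\ref{sec_large} treats the larger ones and ends with the main theorem.

\section{Preliminaries}\label{sec_prelim}

\subsection{Coding theoretic notation}
All codes are binary and linear, and an $[n,k,d]$ code has minimum distance at least $d$. A code has \emph{full length} if its generator matrix has no zero column. It is \emph{projective} if moreover no column is repeated. It is \emph{$\Delta$-divisible} if $\Delta$ divides all weights, and \emph{doubly-even} if it is $4$-divisible. Doubly-even codes are SO, and SO codes have even weights, so only even $d$ matter. The letter $D$ always denotes a multiple of $4$ with $D\ge 8$.

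The Griesmer bound reads $n\ge g_2(k,d):=\sum_{i=0}^{k-1}\lceil d/2^i\rceil$. The difference $n-g_2(k,d)$ is the \emph{defect}, and \emph{Griesmer codes} are those of defect zero. As in \cite{Kurz} we put
$$\tilde g_2(k,D)=g_2(k,D),\qquad \tilde g_2(k,D-2)=g_2(k,D-2)+1=g_2(k,D)-2 .$$
We abbreviate $t_k(d)=n_2(k,d)-g_2(k,d)$ and $\tilde t_k(d)=\tilde n_2(k,d)-\tilde g_2(k,d)$. Adding a parity bit shows $t_k(d-1)=t_k(d)$ for even $d$. In lists of minimum distances, dots stand for all even numbers in between. We quote the following results.

\begin{enumerate}[label=(K\arabic*),itemsep=2pt]
\item If $2^r$ divides $d$, then every $[g_2(k,d),k,d]$ code is $2^r$-divisible \cite{Ward}.
\item Let $D=s2^{k-1}-\sum_{i=1}^p2^{u_i-1}$ with $k>u_1>\dots>u_p\ge3$. A $[g_2(k,D),k,D]$ code exists if $\sum_{i\le\min\{s+1,p\}}u_i\le sk$ \cite{BLS,SS}. For $s=1$ this condition is necessary by Helleseth's classification \cite{Hel81}, cf.\ \cite[Section 4]{SLHK}. By the same classification the $[38,6,18]$ and $[71,7,34]$ codes are unique. Their weight distributions are $18^{30}20^{30}22^232^1$ and $34^{42}36^{70}38^{14}64^1$.
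\item For even $d$ the non-zero values of $t_6,t_7,t_8$ are as follows, see \cite{BJV} and \cite[Sections 3, 4]{Kurz}.
\begin{center}\small
\begin{tabular}{clll}\hline
$k$&$t_k(d)=1$&$t_k(d)=2$&$t_k(d)=3$\\\hline
6&$4,\dots,14,\,20$&&\\
7&$4,\dots,12,\,18,\dots,24,\,30,\,36,\dots,44$&$14,16,26,28$&\\
8&$4,6,8,22,24,62,\,68,\dots,92,\,100,102,104$&$10,\dots,20,\,34,\dots,58$&$26,\dots,32,\,60$\\\hline
\end{tabular}
\end{center}
\item We have $\tilde t_8(d)=1$ for $d\in\{8,24,66,\dots,80\}$, $\tilde t_8(14)=3$, and $\tilde t_8(d)=2$ for $d\in\{6,10,12,16,\dots,22,34,\dots,40,44,48,\dots,56\}$ \cite[Section 4]{Kurz}.
\item The $[99,8,48]$ code is unique. It is projective and has weights $48,56,64$. The $[47,7,22]$ code is unique and has weight distribution $22^{78}24^{30}30^{18}32^1$ \cite[Section 5]{Kurz}. By the MacWilliams identities the latter code has a repeated column.
\item There is no $8$-divisible $[57,9,24]$ code of full length \cite[Table 2]{Kurz20}.
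\item The support of a non-zero Boolean function of degree at most $v$ on $\F_2^k$ is an affine subspace of dimension $k-v$ or has at least $3\cdot2^{k-v-1}$ elements \cite{KT}.
\end{enumerate}

The next lemma is standard, cf.\ \cite{Kurz,SLHK}.
\begin{lemma}\label{lem_basic}$\,$
\begin{enumerate}[label=(\arabic*),noitemsep]
\item A doubly-even $[n,k,D]$ code of defect $t$ gives $\tilde t_k(D)\le t$. If it has a repeated column, then also $\tilde t_k(D-2)\le t$.
\item Both $\tilde t_k(D)$ and $\tilde t_k(D-2)$ are at least $t_k(D)$. If $\tilde t_k(D-2)=t\le1$, then some full-length $[n,k,D]$ code of defect at most $t$ has a repeated column.
\item We have $\tilde t_9(d+128)\le\tilde t_8(d)$ for even $d\le128$. For $128<D\le256$, a doubly-even $[n,9,D]$ code yields a doubly-even $[n+256,9,D+128]$ code of the same defect.
\end{enumerate}
\end{lemma}
\begin{proof}
Deleting two equal columns preserves self-orthogonality, which gives (1). On an SO $[n,k,D-2]$ code the map $c\mapsto\wt(c)/2\bmod2$ is linear. Appending it twice gives an $[n+2,k,D]$ code. If $n<g_2(k,D)$, the map is non-zero. This gives (2), after zero columns are deleted. For (3) juxtapose a generator matrix with one of the $[256,9,128]$ Reed--Muller code. In the eight-dimensional case put a zero row next to the all-one row.
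\end{proof}

\subsection{Geometric notation}
Let $V=\F_2^k$ and let $V^*$ be its dual space. An \emph{$i$-space} is an $i$-dimensional linear subspace, $\perp$ denotes annihilators, $\chi_X$ is the characteristic function of $X$, and $\delta_x=\chi_{\{x\}}$. For a function $f$ and a set $X$ we write $f(X)=\sum_{x\in X}f(x)$. The transform of $K\colon V\to\Z$ is
$$\hat K(u)=\sum_{x\in V}K(x)(-1)^{u(x)},\qquad u\in V^* .$$
We call $K$ \emph{positive definite} (p.d.) if $\hat K\ge0$; such functions are always integer-valued in this paper. The \emph{height} of $K$ is $K(0)$ and its \emph{sum} is $K(V)=\hat K(0)$. We call $K$ \emph{$s$-bounded} if $K(x)\le s$ for all $x\ne0$. Fourier inversion gives
\begin{equation}\label{eq_dual}
\sum_u\hat K(u)=2^kK(0),\qquad\sum_{u\,:\,u(x)=1}\hat K(u)=2^{k-1}\big(K(0)-K(x)\big).
\end{equation}
So a p.d.\ function satisfies $K(x)\le K(0)$, with equality iff the support of $\hat K$ annihilates $x$.

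Let $\cM$ be the multiset of columns of a full-length $[n,k,d]$ code, and let $s$ be an integer with $a:=s2^k-2d\ge0$. Put $K(0)=s+n-2d$ and $K(x)=s-\cM(x)$ for $x\ne0$. Then $K$ has sum $a$, and the codeword belonging to $u\ne0$ has weight $d+\hat K(u)/2$. In this way codes correspond to $s$-bounded p.d.\ functions with even sum $a<s2^k$. For $k\ge3$ the code is doubly-even if $8$ divides all values of $\hat K$. For $s=1$, repeated columns correspond to negative values of $K$.

Let $\beta(a)$ be the number of ones in the binary expansion of $a$, and put $\sigma_k(a)=\lfloor a/2^k\rfloor+\beta(a\bmod2^k)$. Then $g_2(k,d)=2d-s+\sigma_k(a)$, so the defect of the code is $K(0)-\sigma_k(a)$. We call a p.d.\ function of sum $a$ and height $\sigma_k(a)$ a \emph{Griesmer function}.

Sums of p.d.\ functions are p.d., and so are their extensions by zero to larger spaces. The same holds for the following two operations. For $W\le V^*$ the \emph{restriction} of $K$ to $W^\perp$ has the transform $u+W\mapsto\hat K(u+W)/|W|$; this corresponds to taking residual codes. For $z\ne0$ the \emph{projection} $K_z(x+\langle z\rangle)=K(x)+K(x+z)$ has the transform $\hat K|_{z^\perp}$.

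\begin{lemma}\label{lem_griesmer}
A p.d.\ function $K$ on $\F_2^k$ with sum $a$ satisfies $K(0)\ge\sigma_k(a)\ge\beta(a)$. If $K$ is $1$-bounded, $k\ge2$, and $a<2^k$, then
\begin{equation}\label{eq_table}
K(0)\ge\beta(a)+t_k\big(2^{k-1}-2\lfloor a/4\rfloor\big).
\end{equation}
If $K$ is a Griesmer function and $k\ge1$, then:
\begin{enumerate}[label=(\arabic*),noitemsep]
\item $K\ge0$, and hence $\hat K\le a$;
\item if $v\le k$ and $2^v$ divides $a$, then $2^v$ divides all values of $\hat K$;
\item if $a$ is even, then $\hat K(w)=0$ for some $w\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For even $a$ the two bounds restate $n\ge g_2(k,d)$, with $s$ large, and $n\ge n_2(k,d)$, with $s=1$. For odd $a$ all values of $\hat K$ are odd, so we can pass to the p.d.\ function $K-\delta_0$. The first bound applied to $K_z$ gives $K(0)+K(z)\ge\sigma_{k-1}(a)\ge\sigma_k(a)$, hence (1). Part (2) is (K1). Part (3) holds because a $[g_2(k,d),k,d]$ code has a word of weight $d$.
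\end{proof}
In particular, a Griesmer function of height $1$ is the characteristic function of a subspace.

\begin{lemma}\label{lem_parity}
Let $K$ be p.d.\ on $\F_2^k$ with sum $a<2^k$. Suppose that $2^v$ divides all values of $\hat K$, where $v<k$, and let $S$ be the set on which $\hat K/2^v$ is odd.
\begin{enumerate}[label=(\arabic*),noitemsep]
\item $S$ is empty, is an affine subspace of dimension $k-v$, or has at least $3\cdot2^{k-v-1}$ elements.
\item If $K(0)\le4$, $\beta(a)\ge2$, $0\notin S$, and $\hat K$ omits the value $2^v$, then $S$ is empty.
\end{enumerate}
\end{lemma}
\begin{proof}
The sum of $\hat K$ over an affine subspace of dimension $v+1$ is divisible by $2^{v+1}$. So $\chi_S$ has degree at most $v$, and (K7) gives (1). In (2) we have $\hat K\ge3\cdot2^v$ on $S$, so $|S|\le\frac43\cdot2^{k-v}$ by (\ref{eq_dual}). If $S$ is not empty, then $S=w+W$ with $\dim W=k-v$. Now $K(x)-3(-1)^{w(x)}\chi_{W^\perp}(x)$ is p.d.\ with sum $a$ and height at most $1<\beta(a)$, contradicting Lemma~\ref{lem_griesmer}.
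\end{proof}

For a p.d.\ function $K$ we write $m=\hat K/8$. A non-zero $u\in V^*$ with $m(u)=i$ is an \emph{$i$-point}, and $a_i$ is the number of $i$-points. For $u\ne0$ let $\Pi(u)$ be the sum of $m(v)m(u+v)$ over the cosets $\{v,u+v\}\ne\langle u\rangle$ of $\langle u\rangle$. If $K$ has height $h$ and values in $\{0,1\}$ off the origin, then $K^2=K+(h^2-h)\delta_0$. Taking transforms, we get
\begin{equation}\label{eq_conv}
\sum_u m(u)^2=2^{k-3}m(0)+2^{k-6}(h^2-h),\qquad\Pi(u)=2^{k-7}(h^2-h)+\big(2^{k-4}-m(0)\big)m(u).
\end{equation}

Finally, if $0\in X\subseteq V$ and $2^{r-1}|X|<2^k$, then some $r$-space meets $X$ only in $0$, as one sees by picking its basis vectors one at a time. We refer to this as a \emph{greedy choice}.

\subsection{Splitting Griesmer codes}
\begin{lemma}\label{lem_split}
Let $K$ be a Griesmer function on $\F_2^k$ with sum $A+B$, where $A,B\ge0$. Suppose that $\beta(B)\le3$, and that $2^{j+1}\mid A$ and $B<2^j$ for some $0\le j<k$. Then $K=K_A+K_B$ with Griesmer functions $K_A$ and $K_B$ of sums $A$ and $B$.
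\end{lemma}
\begin{proof}
By Lemma~\ref{lem_griesmer}, in such a decomposition $\hat K_B(u)$ lies in $[0,B]$ and is the least non-negative residue of $\hat K(u)$ modulo $2^{j+1}$. We call $K_B$ the lower part of $K$. We use induction on $k$, and for fixed $k$ on $\beta(B)$.

After subtracting a constant we may assume $a:=A+B<2^k$. We may also assume $A,B>0$, so that $j\le k-2$. If $B$ is odd, apply the induction hypothesis to $K-\delta_0$. If $B\equiv2\pmod4$, put $P=\sum_xK(x)x\in V$. Then $\hat K(u)\equiv2\pmod4$ whenever $u(P)=0$. So $K-\delta_0-\delta_P$ is p.d.\ with sum $a-2$. By Lemma~\ref{lem_griesmer} it is a Griesmer function and $P\ne0$, and we apply the induction hypothesis to it. From now on let $4\mid B$, so that $k\ge5$.

\emph{Step 1: a candidate for $K_B$.} Let $Z$ be the set of zeros of $K$. We have $K\ge0$, and the sum of $K$ off a hyperplane $u^\perp$ is $(a-\hat K(u))/2<2^{k-1}$. So $Z$ spans $V$. For $z\in Z$ the projection $K_z$ is a Griesmer function, and it splits by induction. Hence the residue of $\hat K(u)$ modulo $2^{j+1}$ lies in $[0,B]$ unless $u$ is identically $1$ on $Z$. There is at most one such exception, which we call $u_0$.

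If $\hat K(w)=0$, then the restriction to $w^\perp$ is a Griesmer function of sum $a/2$. It splits by induction, with $j-1$ in place of $j$. Therefore
\begin{equation}\label{eq_res}
\big(\hat K(u)+\hat K(u+w)\big)\bmod2^{j+1}\in[0,B]\qquad\text{for all }u .
\end{equation}
Such a $w$ exists by Lemma~\ref{lem_griesmer}(3), so $\hat K(u_0)$ is congruent to a number in $[-B,B]$. Define a real function $G$ on $V$ by letting $\hat G(u)$ be the unique number in $[-B,B]$ congruent to $\hat K(u)$ modulo $2^{j+1}$.

\emph{Step 2: $G$ is integer-valued.} The number $\hat G(u)+\hat G(u+w)$ lies in $[-B,2B]$. As $2B<2^{j+1}$, it equals the residue in (\ref{eq_res}). So $G|_{w^\perp}$ is the lower part of $K|_{w^\perp}$, and $G(0)=\beta(B)$. For $z\in Z$ the projection $G_z$ is the lower part of $K_z$, so $G(x)+G(x+z)\in\Z$ for all $x$. Since $Z$ spans $V$, all values of $G$ are integers. Thus $K-G$ is a Griesmer function of sum $A$.

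\emph{Step 3: $G$ is p.d.} Otherwise $b:=-\hat G(u_0)>0$. Put $H=u_0^\perp$. Then $G+\chi_H$ is a Griesmer function of sum $2^{k-1}+B$, so (\ref{eq_res}) holds for it too. This shows that $\hat G(w)=0$ implies $\hat G(w+u_0)\ge b$. All values of $\hat G$ are divisible by $4$. Hence the transform of $G|_H$ is at least $\frac12\min\{b,8\}$ off the origin, and it equals $(B-b)/2\ge0$ at the origin. Averaging over its $2^{k-1}\ge16$ values gives $\beta(B)\ge\frac{15}{32}\min\{b,8\}$. So $b=4$ and $\beta(B)\ge2$, whence $B\ge12$. Now $G|_H-2\delta_0$ is p.d.\ with height $\beta(B)-2$ and sum $(B-8)/2$. This contradicts Lemma~\ref{lem_griesmer}, because $\beta(B-8)\ge\beta(B)-1$.
\end{proof}

\section{Optimal binary self-orthogonal codes with dimension $\mathbf{9}$ and minimum distance between $\mathbf{128}$ and $\mathbf{256}$}\label{sec_small}
In this section $s=1$. We begin with constructions. For a $2$-space $L$ and a vector $Q\notin L$ put $\Gamma_{L,Q}=\chi_L-\chi_{Q+L}$. This function has height $1$ and sum $0$, and its transform takes the values $0$ and $8$. It is the modification of the Solomon--Stiffler construction used in \cite[Section 3]{Kurz}, where the case $u_1+u_2\le k$ of the following statement is essentially contained.

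\begin{proposition}\label{prop_general}
Let $k\ge5$ and $D=2^{k-1}-\sum_{i=1}^p2^{u_i-1}$ with $k-2\ge u_1>\dots>u_p\ge3$. Put $u_i=0$ for $i>p$ and assume $u_1+u_2\le k+1$. Then $\tilde t_k(D-2)=1$. Moreover, $\tilde t_k(D)=1$ if $u_1+u_2=k+1$, and $\tilde t_k(D)=0$ otherwise.
\end{proposition}
\begin{proof}
The lower bounds follow from (K2), Lemma~\ref{lem_basic}(2), and Lemma~\ref{lem_griesmer}(1).

Put $j=\max\{u_1,\lceil k/2\rceil\}$ and $c=k-j\ge2$. Partition the non-zero vectors of $V$ into a $j$-space $Y$ and $2^j$ subspaces $Y_i$ of dimension $c$ \cite{Bu}. Choose a $u_1$-space $U_1\le Y$, a non-zero $Q\in Y$, and a $2$-space $L\le Y_1$. The space $\langle L,Q\rangle$ meets at most four $Y_i$ non-trivially, and we may assume that $Y_2$ is not among them. If $u_1+u_2=k+1$, then $u_2=c+1<j$ and we take $U_2=\langle Y_2,Q\rangle$, which meets at most $2^c$ of the $Y_i$. Otherwise $u_2\le c$ and we take a $u_2$-space $U_2\le Y_2$. In both cases at least $c-2$ of the $Y_i$ are still untouched. As $3\le u_i\le c$ for $3\le i\le p$, we can choose $u_i$-spaces $U_i$ in distinct untouched ones.

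The function $\sum_{i=1}^p\chi_{U_i}+\Gamma_{L,Q}$ is $1$-bounded and equals $-1$ on $(Q+L)\setminus\{Q\}$. It gives a doubly-even code of defect $1$ with a repeated column. If $u_1+u_2\le k$, then omitting $\Gamma_{L,Q}$ gives a doubly-even Griesmer code.
\end{proof}

If $\varphi$ is a linear map from $V$ onto a $\Delta$-divisible code of full length $\ell\le2h\Delta$, then
\begin{equation}\label{eq_block}
K(x)=h-\frac{\wt(\varphi(x))}{\Delta}=h-\frac{\ell}{2\Delta}+\frac1{2\Delta}\sum_{i=1}^\ell(-1)^{\varphi(x)_i}
\end{equation}
is p.d.\ with height $h$ and sum $2^k(h-\ell/(2\Delta))$.

\begin{lemma}\label{lem_constr_small}
There are doubly-even nine-dimensional codes of defect $1$ for $D\in\{148,152,156,160\}$ and of defect $2$ for $D\in\{132,172,176\}$. For $D\notin\{148,152\}$ they can be chosen with a repeated column.
\end{lemma}
\begin{proof}
If a $1$-bounded p.d.\ function is at most $0$ on the non-zero vectors of a $3$-space $U$, then adding $\chi_U$ keeps it $1$-bounded and lowers $D$ by $4$. In all cases below the defect is unchanged.

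\emph{$D=160,156$.} Let $C$ be the $[21,9,8]$ code obtained by shortening the extended Golay code three times. It has weight distribution $8^{210}12^{280}16^{21}$ and dual distance $5$. Its coordinates are the points of the projective plane of order $4$, the lines lie in $C^\perp$, and a Singer cycle makes $C$ cyclic. Formula (\ref{eq_block}) with $V=C$, $h=3$, $\Delta=4$ gives a $1$-bounded function of sum $192$ that takes the value $-1$. The irreducible factors of $(x^{21}-1)/(x-1)$ have degrees $2,3,3,6,6$. So $C$ has a three-dimensional irreducible cyclic subcode $U$, whose non-zero words have weight $12$.

\emph{$D=152,148$.} The subgroup $X$ of order $51$ in $\F_{256}^*$ is the set of columns of the well-known $[51,8,24]$ code with weights $24$ and $32$. Put $H=\F_{256}$ and $V=H\oplus\F_2$. Take $\chi_H-\chi_X+3\delta_0$, of height $4$ and sum $208$, and $U=\F_4\oplus\F_2$.

\emph{$D=176,172$.} Let $V$ be the nine-dimensional space of the functions
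$$f=\Tr(\alpha x_2+\gamma x_3+c_1x_2x_3+c_2x_1x_3+c_3x_1x_2),\qquad\alpha\in\F_2,\ \gamma,c_1,c_2,c_3\in\F_4,$$
on $\F_4^3$, cf.\ the $[64,13,24]$ code of \cite{DG}. Put $K(f)=\frac1{16}\sum_x(-1)^{f(x)}$. If some $c_i$ is non-zero, then the polar form of $f$ has a radical with four elements, so $K(f)\in\{0,\pm1\}$. The linear $f$ form a $3$-space $U$, and $K$ vanishes on $U\setminus\{0\}$. For $\gamma\notin\F_2$ and $f=\Tr(x_2+\gamma x_3+x_2x_3)$ we get $K(f)=-1$. The value $\hat K(u)$ is $32$ times the number of $x$ for which evaluation at $x$ equals $u$. The common zeros of all $f$ are the five solutions of $x_3=\Tr(x_2)=x_1x_2=0$. So $K$ is p.d.\ with height $4$ and sum $160$.

\emph{$D=132$.} The words of $C$ that agree at two fixed coordinates form a doubly-even $[21,8,8]$ code. Let $\cM$ be its multiset of columns, placed in a hyperplane $H$ of $\F_2^9$. The two fixed columns coincide, and the other three columns on the line joining them sum to zero. Since $C$ has dual distance $5$, no column is zero and these three differ from each other and from the repeated one. Extend them to a $3$-space $U\not\le H$. Then $\chi_H-\cM+5\delta_0+\chi_U$ has height $7$, sum $248$, and a negative value.
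\end{proof}
A $[300,9,148]$ code was already constructed in \cite{BGV}. We turn to non-existence and start with an estimate for $[162,8,80]$ codes.

\begin{lemma}\label{lem_96}
A $1$-bounded p.d.\ function on $\F_2^8$ with height $3$ and sum $96$ satisfies $\sum_xK(x)^2\ge120$.
\end{lemma}
\begin{proof}
By (\ref{eq_table}) no hyperplane has a sum strictly between $48$ and $64$. So the non-zero values of $\hat K$ are at least $32$. Hence $256\sum_xK(x)^2=\sum_u\hat K(u)^2\ge96^2+32(768-96)=256\cdot120$.
\end{proof}

For the rest of this section we consider a putative nine-dimensional code, not necessarily SO, with
$$D\in\{144,152,168,172,176,180,184\}$$
and defect at most $1$. By (K2) it has full length and defect exactly $1$. So its function $K$ has sum $a=512-2D$ and height $h=\beta(a)+1\in\{3,4\}$. If $\hat K(u)\in\{2,4\}$, then (\ref{eq_table}) applied on $u^\perp$ gives $h\ge\beta(a)+1+t_8(D/2)>h$. Using Lemma~\ref{lem_parity}(2) twice, we see that $m$ is integer-valued. We have $m(0)=64-D/4$ and $m(V^*)=64h$.

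For an $i$-space $W\le V^*$ the restriction to $W^\perp$ has sum $2^{3-i}m(W)$. As it is $1$-bounded,
\begin{equation}\label{eq_upper}
m(W)\le64+2^{i-3}(h-1).
\end{equation}
From (\ref{eq_table}) and (K3) we obtain Table~\ref{tab_values}, and also $m(W)\ne27$ for $i=3$.

\begin{table}[htp]
\centering
\begin{tabular}{ccl}\hline
$h$&$\dim W$&$m(W)$\\\hline
3&1&$18,20,24,32,33$\\
3&2&$18,19,20,24,32,33,34,40$\\
4&1&$18,19,20,21,22,24,25,26,28,32,33,36,40,52$\\
4&2&$18,19,20,21,22,24,25,26,28,30,32,33,34,35,36,40,41,42,44,48,52,56$\\\hline
\end{tabular}
\caption{The values $18\le m(W)\le63$ permitted by (\ref{eq_table}).}\label{tab_values}
\end{table}

We use the following three observations repeatedly.
\begin{itemize}
\item[(A)] Let $\dim W\le2$ and $c\in\{1,2\}$, and let $m(W)<64$ be a multiple of $2c$ but not a power of two. If all coset sums $m(u+W)$ are multiples of $c$ and none equals $c$, then all are multiples of $2c$. This is Lemma~\ref{lem_parity}(2) on $W^\perp$. Note that a coset sum $c$ would give $m(\langle W,u\rangle)=m(W)+c$.
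\item[(B)] Let $\dim W\le1$ and let $m(W)$ be odd. Let $S\subseteq V^*/W$ be the set of cosets with odd sum, and let $T=\{x:x+S=S\}\subseteq S$ be its space of \emph{periods}. If $S$ contains no $6$-space, then $|S|\ge96$ by Lemma~\ref{lem_parity}(1). In that case $|T|\le16$, since a $5$-space of periods and one more element of $S$ would span a $6$-space in $S$.
\item[(C)] If $K(P)<0$, then $K_P$ is a $2$-bounded Griesmer function on $\F_2^8$. For $D\in\{168,180\}$, Lemma~\ref{lem_split} with $j=6$ splits off the characteristic function of a hyperplane. So there is a non-zero $u\in P^\perp$ with $16\le m(u)\le m(0)$.
\end{itemize}

\begin{lemma}\label{lem_144}
There is no $[291,9,144]$ code, and every $[307,9,152]$ code is projective.
\end{lemma}
\begin{proof}
For $D=144$ we have $m(0)=28$ and $h=4$. Table~\ref{tab_values} and (A) show that $4$ divides all values of $m$. Take each $u\ne0$ as a column with multiplicity $m(u)/4$. By (\ref{eq_dual}) this gives a full-length code of length $57$ with weights $8(4-K(x))\ge24$ for $x\ne0$, contradicting (K6).

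For $D=152$ we have $m(0)=26$. If $K(P)<0$, then $K_P=K_{192}+\chi_U$ with a $4$-space $U$, by (C) and Lemma~\ref{lem_split}. The transform of $K_{192}$ has values in $\{0,64,128,192\}$, while Table~\ref{tab_values} excludes $8$-, $16$-, and $24$-points. So this transform is supported on $U^\perp$. Hence $K_P=3$ on $U$, but $K_P$ is $2$-bounded.
\end{proof}

\begin{lemma}\label{lem_176}
There are no $[354,9,176]$ and $[370,9,184]$ codes.
\end{lemma}
\begin{proof}
Here $h=3$ and $m(0)\in\{20,18\}$. By (A) all values of $m$ are even. If $m(\langle u\rangle)=64$, then (\ref{eq_upper}) for $2$-spaces forces $m$ to vanish off $\langle u\rangle$, although $m(V^*)=192$. So the positive values off the origin lie in $\{4,12\}$ if $m(0)=20$, and in $\{2,6,14\}$ if $m(0)=18$. Thus $m/4$, respectively $m/2$, is odd on the support $S$ of $m$. It follows that $|S|$ is even.

By the second row of Table~\ref{tab_values} there is at most one $12$- or $14$-point $p$, and the sum of any two elements of $S\setminus\{p\}$ lies in $S$. For $x\in S\setminus\{0,p\}$, translation by $x$ is an involution without fixed points that maps $S\setminus\{p\}$ into $S$. As $|S|$ is even, it maps $p$ into $S$ as well, if $p$ exists. So $S$ is a subspace. From $192\le20+6(|S|-1)+8$ we see that it contains a $5$-space $W$. Then $m(W)\ge18+2\cdot31>72$, contradicting (\ref{eq_upper}).
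\end{proof}

Consequently, for $D\in\{172,180\}$ the function $m$ is not positive on any $6$-space $W$. Otherwise $K-\chi_{W^\perp}$ would give one of the two codes just excluded.

\begin{lemma}\label{lem_172}
Let $h=4$. Suppose that $W=\{0\}$ and $m(W)=21$, or that $\dim W=1$ and $m(W)=25$. Then the coset sums are odd on some $6$-space of $V^*/W$. In particular, there is no $[347,9,172]$ code.
\end{lemma}
\begin{proof}
No subspace $W'$ of dimension $\dim W+2$ has $m(W')=m(W)+2$. So if $m(x+W)=1$, then (A) applies to $\langle W,x\rangle$ and shows that $x+W$ is a period of the set $S$ in (B). If $S$ contained no $6$-space, then at least $80$ non-trivial cosets would have sum at least $3$. This gives $m(V^*)\ge21+240>256$, which is false.
\end{proof}

\begin{lemma}\label{lem_168}
There is no $[339,9,168]$ code.
\end{lemma}
\begin{proof}
Here $h=4$ and $m(0)=22$, and $m$ is even by (A). If $K(P)<0$, then the point $u$ in (C) has $m(u)=18$ by Table~\ref{tab_values}. The restriction to $u^\perp$ is then a $[99,8,48]$ code with a repeated column, contradicting (K5). So $K\ge0$ and $m\le22$, and the positive values off the origin lie in $\{2,4,6,10,14,18\}$. By (\ref{eq_conv}),
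$$\sum_{u\ne0}m(u)=234,\qquad\sum_{u\ne0}m(u)^2=1020,\qquad\Pi(u)=48+10m(u).$$

For a $2$-space $W$ we have $m(W)\ne42$, since no projective $[47,7,22]$ code exists. If $m(W)=30$, then the restriction to $W^\perp$ is the $[71,7,34]$ code. By (K2) the non-zero sums of the non-trivial cosets of $W$ are then $30$ (once), $2$ ($70$ times), and $4$ ($14$ times). The squares add up to at most $40$ on $W\setminus\{0\}$, and to at most $\max\{18^2+10\cdot12,\,14\cdot30\}=444$ on the coset of sum $30$. So $\sum_{u\ne0}m(u)^2\le40+444+280+224<1020$. Hence $m(W)\ne30$.

It follows that $m(u+v)\ge2$ for distinct $4$-points $u,v$. For a $4$-point $u$ we get $88=\Pi(u)\ge8(a_4-1)$, so $a_4\le12$.

Let $u$ be a $6$- or $14$-point. By (A) the coset sums of $\langle u\rangle$ are multiples of $4$. So the points whose value is $2$ modulo $4$ fill whole cosets. As $xy\ge x+y$ for $x,y\ge2$, we obtain $48+10m(u)\ge234-m(u)-4a_4$. Therefore $a_6=0$, and $a_{14}>0$ implies $a_4\ge8$. Summing $m(u)(m(u)-2)/8$ over $u\ne0$ now gives
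$$a_4+10a_{10}+21a_{14}+36a_{18}=69 .$$
If $u$ is an $18$-point, then (K5) shows that $m\le8$ off $\langle u\rangle$, which gives the impossible value $a_4=33$. So $10a_{10}+21a_{14}\ge57$.

Since $m(W)\notin\{42,46,50\}$ for $2$-spaces, $m$ is positive at the sum of any two $10$- or $14$-points. Four independent such points would span a $4$-space with $m(W)\ge22+40+12>70$, contradicting (\ref{eq_upper}). So they all lie in a $3$-space, and (\ref{eq_upper}) gives $10a_{10}+14a_{14}\le45$. The only solution of the two inequalities is $a_{10}=0$, $a_{14}=3$. Then $a_4=6<8$, a contradiction.
\end{proof}

\begin{lemma}\label{lem_180}
There is no $[363,9,180]$ code.
\end{lemma}
\begin{proof}
Here $h=4$ and $m(0)=19$. By Table~\ref{tab_values} and (\ref{eq_upper}) the positive values off the origin lie in $\{1,2,3,5,6,7,9,13,14,17,21,33,45\}$. For distinct non-zero $u,v$ the sum $\lambda=m(u)+m(v)+m(u+v)$ avoids
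\begin{equation}\label{eq_lambda}
4,\ 8,\ 10,\ 12,\ 18,\ 19,\ 20,\ 39,\ 40,\ 41,\ 42 .
\end{equation}
Let $S$ and $T$ be as in (B) for $W=\{0\}$. As noted after Lemma~\ref{lem_176}, $S$ contains no $6$-space. So $|S|\ge96$ and $|T|\le16$. By (A) all $3$- and $7$-points lie in $T$. Hence $T$ contains every $u$ with $m(u)\equiv3\pmod4$.

\emph{Step 1: $a_{17}=0$.} For a $17$-point $u$, two applications of (A) show that all coset sums of $\langle u\rangle$ are multiples of $4$. Then $S$ consists of at least $48$ cosets, and each contains a point whose value is $3$ modulo $4$. This contradicts $|T|\le16$.

By (C) we now have $K\ge0$. So $m\le14$ off the origin, and (\ref{eq_conv}) gives
$$\sum_{u\ne0}m(u)=237,\qquad\sum_{u\ne0}m(u)^2=951,\qquad\Pi(u)=48+13m(u).$$

\emph{Step 2: $a_6=0$.} For a $6$-point $u$, Lemma~\ref{lem_172} provides a $2$-space $L\le u^\perp$ such that $K|_{u^\perp}-\chi_L$ is p.d. This function has height $3$ and sum $96$. Off the origin its values are $0$ and $1$, apart from at most three values $-1$. So its squares add up to at most $108$, contradicting Lemma~\ref{lem_96}.

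\emph{Step 3: $\lambda\ne11$ and $a_9=0$.} A $2$-space with $\lambda=11$ has $m(W)=30$, with the coset sums listed in the previous proof. Using $a_4=0$ we get $\sum_{u\ne0}m(u)^2\le9\cdot11+14\cdot30+70\cdot4+14\cdot10=939<951$. So $\lambda\ne11$, and the argument of Step~1 now excludes $9$-points.

\emph{Step 4: counting.} Put $\Sigma=6a_3+20a_5+42a_7$. Summing $m(u)(m(u)-1)$ over $u\ne0$ gives
$$2a_2+\Sigma+156a_{13}+182a_{14}=714 .$$
As $\lambda\ne4$, a $2$-point $u$ satisfies $74=\Pi(u)\ge2(a_2-1)$. So $2a_2\le76$. Next, (\ref{eq_upper}) gives $18+|T|+2a_3+6a_7\le m(T)\le64+3|T|/8$. Together with $a_3+a_7<|T|$ this yields $a_3+3a_7\le20$. In particular $a_7\le6$ and $6a_3+42a_7\le280$.

Let $u,v$ be distinct non-zero points with values at least $13$. The sum of $K$ over $\{x:u(x)=v(x)=1\}$ is non-negative, which means $m(u+v)\ge m(u)+m(v)-19$. By (\ref{eq_lambda}) this forces $m(u)=m(v)=13$ and $m(u+v)=7$. Three such points would span a $3$-space with $m(W)\ge19+39+21>67$, contradicting (\ref{eq_upper}). So either $a_{13}+a_{14}\le1$ and $\Sigma\ge456$, or $a_{13}=2$, $a_{14}=0$, and $\Sigma\ge326$. In both cases there is a $5$-point $w$.

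Let $v\notin\langle w\rangle$. By (\ref{eq_lambda}) and Step~3, $m(v)\in\{3,7\}$ implies $m(v+w)\ge1$, and $m(v)\in\{5,13\}$ implies $m(v+w)\ge3$. Give $3$-, $5$-, $7$-, and $13$-points the charges $3$, $12$, $7$, and $36$, and all other points the charge $0$. Then $m(v)m(v+w)$ is at least the total charge of $v$ and $v+w$. Hence
$$3a_3+12(a_5-1)+7a_7+36a_{13}\le\Pi(w)=113 .$$
This gives $\Sigma\le20+2(113-36a_{13})+28a_7\le414-72a_{13}$, which contradicts both cases.
\end{proof}

\section{Optimal binary self-orthogonal codes with dimension $\mathbf{9}$ and minimum distance larger than $\mathbf{256}$}\label{sec_large}
For $k=9$ and $D>256$ the condition in (K2) fails only for $260\le D\le312$ and $324\le D\le336$. In these cases we take $s=2$, so the sum is $1024-2D$. The next construction resembles that of Helleseth \cite{Hel83} and the doubling of Bravyi and Cross \cite{BC}. We claim no priority for the resulting Griesmer codes; those with $D\in\{308,312\}$ are due to Helleseth and van Tilborg \cite{HvT}.

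\begin{lemma}\label{lem_double}
Let $K_0$ be p.d.\ on $H$, and let $U\le H$ satisfy $K_0(H)+2|U|\ge|H|$. On $H\oplus\langle y\rangle$ define $K=K_0+\chi_U+\chi_{y+H}-\chi_{y+U}$. Then $K$ is p.d.\ with height $K_0(0)+1$ and sum $K_0(H)+|H|$, and its values off $H$ are $0$ and $1$.
\end{lemma}
\begin{proof}
Both $K_0$ and $\chi_U-\chi_{y+U}$ are p.d. The transform of $\chi_{y+H}$ is negative only at the functional $u$ with kernel $H$. There we have $\hat K(u)=K_0(H)+2|U|-|H|\ge0$.
\end{proof}

\begin{lemma}\label{lem_constr_large}
There are nine-dimensional Griesmer codes for $D\in\{260,264,268,272,308,312,324\}$, and doubly-even codes of defect $1$ for $D\in\{292,296,300,304\}$.
\end{lemma}
\begin{proof}
Let $E_k$ be the function (\ref{eq_block}) for $h=\Delta=2$ and a map $\varphi$ from $\F_2^k$ onto the $[5,4,2]$ code. It has sum $3\cdot2^{k-2}$, equals $2$ on the $(k-4)$-space $\ker\varphi$, and has values $0$ and $1$ elsewhere.

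\emph{$292\le D\le312$.} Choose a basis $e_1,\dots,e_4,f_1,\dots,f_4,Q$ of $\F_2^9$ with $\ker\varphi=\langle e_1,\dots,e_4,Q\rangle$. Put $U_5=\langle f_1,\dots,f_4,Q\rangle$ and $U_4=\langle e_1+f_1,\dots,e_4+f_4\rangle$. These three spaces cover $77$ vectors. Choose greedily a $3$-space $U_3$ and then a $2$-space $L$, each meeting all earlier spaces trivially. Adding any subset of $\{\chi_{U_3},\chi_{U_4}\}$ to $E_9$ or to $E_9+\chi_{U_5}+\Gamma_{L,Q}$ gives a $2$-bounded p.d.\ function whose transform is divisible by $8$. The first choice covers $D=312,308$ with defect $0$. The second covers $D=304,300,296,292$ with defect $1$.

\emph{$260\le D\le272$.} Apply Lemma~\ref{lem_double} to $E_7$ and a complement of $\ker\varphi$. This gives a $2$-bounded function $F$ on $\F_2^8$ of height $3$ and sum $224$, which takes the value $2$ exactly $7+10$ times. Choose greedily subspaces $U_4,U_3,U_2$ of dimensions $4,3,2$ that avoid these $17$ vectors and intersect pairwise trivially. Now apply Lemma~\ref{lem_double} to the pairs
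$$(F,U_4),\qquad(F+\chi_{U_3},U_4),\qquad(F+\chi_{U_4},U_3),\qquad(F+\chi_{U_4}+\chi_{U_3},U_2).$$
We obtain $2$-bounded Griesmer functions of sums $480$, $488$, $496$, and $504$.

\emph{$D=324$.} Choose zeros $z_1,z_2,z_3$ of $E_5$ with distinct images under $\varphi$. Then $E_5(z_1+z_2)=1$. Apply Lemma~\ref{lem_double} to $E_5$ and $\langle z_1,z_2\rangle$, with new basis vector $y$. The result has sum $56$, vanishes at $y$ and $z_3$, and equals $1$ at $y+z_3$. Apply the lemma again, with $\langle y,z_3\rangle$. We get a $2$-bounded function on $\F_2^7$ of height $4$ and sum $120$. It equals $2$ only at the non-zero vector of $\ker\varphi$, at $z_1+z_2$, and at $y+z_3$. These three vectors are independent. Extend the function by zero to $\F_2^9$ and add the characteristic function of a hyperplane that avoids them. The result is a $2$-bounded Griesmer function of sum $376$.
\end{proof}

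\begin{lemma}\label{lem_projective}
No p.d.\ function $K$ on $\F_2^8$ of height $3$ has values in $\{0,1\}$ off the origin, an integer-valued $m$, and $7\le m(0)\le14$.
\end{lemma}
\begin{proof}
Inequality (\ref{eq_table}) gives $m(0)\in\{8,9,10,12\}$, and Lemma~\ref{lem_96} excludes $12$. Since $m\le m(0)$, we also get from (\ref{eq_table}) that $m(\langle u\rangle)\in\{8,9,10,12,16,17,20\}$ for $u\ne0$, and
\begin{equation}\label{eq_lines8}
m(W)\notin\{13,15,19,21,22,28\}\qquad\text{for every $2$-space }W .
\end{equation}
By (\ref{eq_dual}) and (\ref{eq_conv}) we have $m(V^*)=96$, $\sum_um(u)^2=32m(0)+24$, and $\Pi(u)=12+(16-m(0))m(u)$.

\emph{Case $m(0)=10$.} The positive values off the origin lie in $\{2,6,7,10\}$. Summing $m(u)(m(u)-2)$ over $u\ne0$ gives $24a_6+35a_7+80a_{10}=72$. So $a_6=3$ and $a_7=a_{10}=0$. By (\ref{eq_lines8}) the three pairwise sums of the $6$-points are $2$-points. They span a $2$-space $W'$ with $m(W')=16$, while the $6$-points span a $3$-space $W\ge W'$ with $m(W)\ge34$. So $K(W^\perp)\ge34>32=K(W'^\perp)$, which contradicts $K\ge0$.

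\emph{Case $m(0)=9$.} The values lie in $\{1,3,7,8\}$, and summing $m(u)(m(u)-1)$ gives $6a_3+42a_7+56a_8=144$. So $a_8=0$ and there is a $3$-point $u$. By (\ref{eq_lines8}), $m(v)>0$ implies $m(u+v)>0$. Hence $33=\Pi(u)\ge(96-12)/2$, which is false.

\emph{Case $m(0)=8$.} The values lie in $\{1,2,4,8\}$, and summing $m(u)(m(u)-2)$ gives $a_1=8a_4+48a_8-40$. By Lemma~\ref{lem_parity}(1) we have $a_1=0$ or $32\le a_1\le88$. The $8$-points and $0$ form the annihilator of the support of $K$, so $a_8\ne2$. Therefore there is a $4$-point $u$.

The sums of the non-trivial cosets of $\langle u\rangle$ add up to $84$. Their squares add up to $216-16+2\Pi(u)=288<4\cdot84$. By (\ref{eq_lines8}) no coset sum equals $1$ or $3$, so one equals $2$. This gives a $2$-space $W\ni u$ with $m(W)=14$, and the restriction to $W^\perp$ is the $[38,6,18]$ code. By (K2) the non-zero sums of the non-trivial cosets of $W$ are $14$ (once), $2$ ($30$ times), and $4$ (twice). Each of these cosets consists of two cosets of $\langle u\rangle$. By (\ref{eq_lines8}) and the list of values, $14$ splits as $6+8$ or $2+12$, each $2$ as $2+0$, and each $4$ as $4+0$ or $2+2$. The squares add up to $288$ only if $14=2+12$ and both fours split as $2+2$. Then $a_8=1$ and $a_4=2$, so $a_1=24$, a contradiction.
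\end{proof}

\begin{lemma}\label{lem_no_griesmer}
There is no nine-dimensional Griesmer code with $276\le D\le304$ or $328\le D\le336$.
\end{lemma}
\begin{proof}
Let $K$ be the corresponding $2$-bounded Griesmer function. In each case we split it by Lemma~\ref{lem_split}. Both parts are non-negative and hence $2$-bounded.

\emph{$276\le D\le288$.} The sum is $448+B$ with $B\le24$. The part $K_{448}$ has height $3$, and its transform is divisible by $64$. Take each $u\ne0$ as a column with multiplicity $\hat K_{448}(u)/64$. By (\ref{eq_dual}) this gives a code of length $17$ with weights $4(3-K_{448}(x))\ge4$ for $x\ne0$. It is an SO code of dimension $9$ and length $17$, which is impossible.

\emph{$292\le D\le304$.} The sum is $384+B$ with $B\in\{32,40,48,56\}$. In the same way $\hat K_{384}/128$ gives a code of length $5$ with the even weights $2(2-K_{384}(x))$. Its dimension is at most $4$, so $K_{384}=2$ on a $5$-space $U$. Hence $K_B$ vanishes on $U\setminus\{0\}$, and $\beta(B)=K_B(U)=\hat K_B(U^\perp)/16\ge B/16$. This fails for all four values of $B$.

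\emph{$D=328$.} Here $K=\chi_H+K_{112}$ for a hyperplane $H$. The restriction of $K_{112}$ to $H$ has height $3$ and values $0$ and $1$ off the origin. Its sum lies in $[56,112]$ and its transform is divisible by $8$. This contradicts Lemma~\ref{lem_projective}.

\emph{$D=336$.} Here $K=\chi_H+K_{96}$. The restriction of $K_{96}$ to $H$ has height $2$ and values $0$ and $1$ off the origin. Its sum lies in $[48,96]$ and its transform is divisible by $16$. By (\ref{eq_table}) the sum is $64$, so the support has $63$ elements. Adding the characteristic function of a greedily chosen $3$-space gives a function excluded by Lemma~\ref{lem_projective}.

\emph{$D=332$.} The sum is $352+8$, and $K_{352}$ would give a Griesmer code with $D=336$.
\end{proof}

\begin{theorem}\label{thm_main}
Let $\mathcal E=\{130,132,134,138,140,142,146,162,164\}$. For even $d\ge128$ with $d\notin\mathcal E$, and so for all even $d\ge166$, we have
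$$\tilde n_2(9,d)=\left\{\begin{array}{rcl}
\tilde g_2(9,d)+2&:&d\in\{144,150,\,166,\dots,184\},\\
\tilde g_2(9,d)+1&:&d\in\{136,148,\,152,\dots,160,\,186,188,190,\,194,\dots,218\},\\
\tilde g_2(9,d)+1&:&d\equiv2\pmod4\text{ and }222\le d\le254,\\
\tilde g_2(9,d)+1&:&d\in\{274,\dots,304,\,326,\dots,336\},\\
\tilde g_2(9,d)&:&\text{otherwise.}
\end{array}\right.$$
The difference $\tilde n_2(9,d)-\tilde g_2(9,d)$ is $2$ or $3$ for $d=142$, and it is $1$ or $2$ for the other $d\in\mathcal E$.
\end{theorem}
\begin{proof}
\emph{Lower bounds.} We have $t_9(D)\ge1$ for $132\le D\le188$ and $196\le D\le216$ by (K2), and for $276\le D\le304$ and $328\le D\le336$ by Lemma~\ref{lem_no_griesmer}. Lemmas~\ref{lem_144}--\ref{lem_180} give $t_9(D)\ge2$ for $D=144$ and $168\le D\le184$. Lemma~\ref{lem_basic}(2) transfers these bounds to $\tilde t_9(D)$ and $\tilde t_9(D-2)$. Together with the second part of Lemma~\ref{lem_144} it also gives $\tilde t_9(150)\ge2$. Proposition~\ref{prop_general} gives the exact values for $186\le d\le192$ and $210\le d\le256$.

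\emph{Upper bounds for $d\le256$.} For $d=128$ take the Reed--Muller code. For $d\in\{130,132,148,\allowbreak154,\dots,160,\allowbreak170,\dots,176\}$ use Lemma~\ref{lem_constr_small} and Lemma~\ref{lem_basic}(1). All other $d\le184$, and $194\le d\le208$, are covered by (K4) and Lemma~\ref{lem_basic}(3).

\emph{Upper bounds for $d>256$.} Here every code has length above $512$ and thus a repeated column. By Lemma~\ref{lem_basic}(1) it suffices to give a doubly-even code of the right defect for each $D$. Griesmer codes are doubly-even by (K1), and they are provided by (K2) and Lemma~\ref{lem_constr_large}. The latter also gives defect $1$ for $292\le D\le304$. For $276\le D\le288$ apply Lemma~\ref{lem_basic}(3) to the codes of defect $1$ in Lemma~\ref{lem_constr_small}.

It remains to treat $328\le D\le336$. We already have an SO code of length $g_2(9,D-128)-1$ and minimum distance $D-130$. Appending two coordinates as in the proof of Lemma~\ref{lem_basic}(2) makes it doubly-even, with minimum distance $D-128$ and defect $1$. Now apply Lemma~\ref{lem_basic}(3).
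\end{proof}

For multiples of four, all lower bounds above were proved without assuming self-orthogonality.
\begin{corollary}
We have $n_2(9,d)=\tilde n_2(9,d)$ for all $d\ge144$ with $4\mid d$ and $d\ne164$. In particular, $n_2(9,d)$ equals $292$, $340$, $348$, $355$, $364$, $371$ for $d=144$, $168$, $172$, $176$, $180$, $184$, respectively.
\end{corollary}

\end{document}
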